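\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\b}{\mathfrak{b}}
\renewcommand{\c}{\mathfrak{c}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\flip}{\mathrm{flip}}
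\newcommand{\tr}[1]{{}^t\!#1}
\newcommand{\eps}{\varepsilon}

\title{Twisted Verma modules and\\ differential operators on the group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andersen and Lauritzen proved that principal series Harish-Chandra modules,
local cohomology along Schubert cells and Arkhipov's twisting functors give the
same objects of the category $\O$. We give a short proof which treats regular,
singular and non-integral weights together. It rests on the symmetry between
left and right translations on the group, and all it needs to know about the
resulting objects of $\O$ is their formal characters.
\end{abstract}

Let $G$ be a simply connected semisimple complex algebraic group, $\g$ its Lie
algebra and $W$ its Weyl group. To an element $w\in W$ and a weight $\nu$ one
can attach, in three ways, a $\g$-module with the character of the Verma module
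$M(w\cdot\nu)$. Such twisted Verma modules are finite type relatives of the
Wakimoto modules of \cite{FF}.

The first way is to choose a dominant regular weight $\mu$ with
$\mu-w\cdot\nu$ integral, and to carry the principal series module
$\D(M(\nu),M(w^{-1}\cdot\mu))$ into $\O$ by the
Bernstein-Gelfand-Joseph-Enright equivalence. Call the result $I_w(\nu)$. The
second, for integral $\nu$, is to take local cohomology of the line bundle
$\L_\nu$ on the flag variety $X$ along the Schubert cell $C(w)$ of codimension
$\ell(w)$. The third is to apply the twisting functor $T_w$ to $M(\nu)$. The
main theorem of Andersen and Lauritzen \cite{AL} is that these agree:
\[
I_w(\nu)\cong DT_wM(\nu),\qquad
I_w(\nu)\cong \H^{\ell(w)}_{C(w)}(X,\L_\nu)\quad(\nu\text{ integral}),
\]
where $D$ is the duality of $\O$. We prove this for all $w$ and $\nu$ in
Theorem \ref{main}.

The proof in \cite{AL} shows that the three families obey the same recursion
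under wall crossing, and then translates to singular blocks. It relies on
Irving's theorems on principal series \cite{Ir}, on a lemma of Kashiwara, and on
Arkhipov's theorem that $T_w$ induces an autoequivalence of the derived
category. Parts of the theorem can also be reached by other routes. Arkhipov
\cite{Ar} realizes his bimodules as local cohomology on $G$, and compares twists
of antidominant Verma modules with local cohomology on $X$, also in positive
characteristic. Twisting functors can be linked to principal series through
Joseph's completion functors \cite{Jo}, once these have been identified with the
right adjoints of the $T_w$ \cite{KM} and the adjoints with duals of twisting
functors \cite{AS}.

Our argument is as follows. A module over the differential operators on $G$
carries two commuting actions of $\g$. Taking highest weight vectors for either
action gives a family of modules for the other. If the two families have the
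characters of $M(w\cdot\nu)$ and $M(w^{-1}\cdot\nu)$, then the first family
consists of the $I_w(\nu)$ (Theorem \ref{recognition}). Local cohomology and
twisting both arise in this way, and in each case the character is found by
counting monomials. No translation functors, intertwining operators or derived
equivalences occur. The one substantial result we quote is the equivalence of
categories that defines $I_w(\nu)$.

The idea of working on $G$ is taken from \cite{Ar}. That $D$-modules on $G$ act
on $\g$-modules compatibly with Harish-Chandra bimodules is a familiar principle
in geometric representation theory, cf.\ \cite{BFO,FG}, and Proposition
\ref{reciprocity} is an elementary form of it. Interchanging the two sides of a
principal series module is also an old device, see \cite{Jo,Ab}. Our
contribution is the observation that this symmetry and the characters are enough
for the whole theorem.

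The proof is complete at the end of Section 5. In Section 6 we add the duality
and the sum formula of \cite{AL}.

\section{Notation and preliminaries}

Let $B$ and $B^-$ be opposite Borel subgroups containing a maximal torus $T$.
Write $\g=\n^-\oplus\h\oplus\n^+$, $\b=\h\oplus\n^+$ and $U=U(\g)$. We denote by
$R^+$ the roots of $B$, by $\rho$ their half sum and by $P$ the lattice of
integral weights. For $w\in W$ put $w\cdot\nu=w(\nu+\rho)-\rho$ and
$R^+(w)=\{\beta\in R^+\mid w^{-1}\beta<0\}$. The roots in $R^+(w)$ add up to
$\rho-w\rho$.

The \emph{transposition} $g\mapsto\tr g$ is the anti-involution of $G$ which
fixes $T$ pointwise and interchanges the Chevalley generators $e_\alpha$ and
$f_\alpha$. We use the same symbol on $\g$ and $U$. The full dual $M^*$ of a
$\g$-module is given the action $(x\psi)(m)=\psi(\tr x\,m)$. For $M\in\O$, the
module $DM$ is the sum of the weight spaces of $M^*$.

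A weight $\mu$ is \emph{dominant} if it is maximal in $W\cdot\mu$. If the simple
module $L(\mu)$ occurs in $M(\xi)$, then $\mu\le\xi$ and $\xi\in W\cdot\mu$. For
dominant $\mu$ this forces $\xi=\mu$. Recall also that multiplicities of simple
highest weight modules can be read off from characters \cite[9.6--9.7]{Kac}. So
a weight module with the character of $M(\xi)$ has the same composition factors
as $M(\xi)$ and lies in $\O$.

\begin{lemma}\label{criterion}
Suppose that $\ch V=\ch M(\xi)$ and that all highest weight vectors in $V$ have
weight $\xi$. Then $V\cong DM(\xi)$.
\end{lemma}
\begin{proof}
Dualizing a nonzero map $M(\xi)\to DV$ gives a map $V\to DM(\xi)$ which is
injective on $V_\xi$. Its kernel has no highest weight vector and is therefore
zero. Now compare characters.
\end{proof}

\section{Formal properties of $D$-modules on $G$}

Let $G\times G$ act on $G$ by $(g,h)z=gz\,\tr h$. Differentiating the action on
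$\C[G]$, the two factors give vector fields $l_x$ and $r_x$ for $x\in\g$.
Transposition interchanges $l$ and $r$. Let $\Diff$ be the algebra of
differential operators on $G$. The $r_x$ trivialize the tangent bundle, so
$\Diff=\C[G]\otimes U$ with $U$ embedded by $r$. If $\m\subset\C[G]$ is the
maximal ideal of the identity, then
\begin{equation}\label{identity}
l_x-r_{\tr x}\in\m\,\Diff ,
\end{equation}
because this vector field vanishes at the identity.

Let $\K$ be a left $\Diff$-module. It is a $\g\times\g$-module through $l$ and
$r$. For a $\g$-module $N$ we put
\[
\K(N)=\Hom_{r(\g)}(N,\K),\qquad \K'(N)=\Hom_{l(\g)}(N,\K).
\]
These are $\g$-modules through $l$ and $r$ respectively. We write $\K[\nu]$ and
$\K'[\nu]$ for the sums of the weight spaces of $\K(M(\nu))$ and $\K'(M(\nu))$.

\begin{definition}
Let $\Lambda$ be $\h^*$ or $P$. We say that $\K$ has \emph{type $w$ on
$\Lambda$} if for all $\nu\in\Lambda$
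\[
\ch\K[\nu]=\ch M(w\cdot\nu),\qquad \ch\K'[\nu]=\ch M(w^{-1}\cdot\nu).
\]
\end{definition}

\begin{lemma}\label{dominant}
If $\K$ has type $w$ on $\Lambda$ and $\mu\in\Lambda$ is dominant, then
$\K'[\mu]\cong DM(w^{-1}\cdot\mu)$.
\end{lemma}
\begin{proof}
Let $\eta$ be the weight of a highest weight vector in $\K'[\mu]$. Then
$\eta\in\Lambda$ and
\[
0\ne\Hom_\g(M(\eta),\K'[\mu])=\Hom_{\g\times\g}(M(\mu)\otimes M(\eta),\K)
=\Hom_\g(M(\mu),\K[\eta]).
\]
Thus $L(\mu)$ occurs in $\K[\eta]$, and so in $M(w\cdot\eta)$. As $\mu$ is
dominant, $w\cdot\eta=\mu$. Apply Lemma \ref{criterion}.
\end{proof}

\section{Principal series Harish-Chandra modules}

\subsection{Definitions}

For $\g$-modules $M$ and $N$, let $\g\times\g$ act on $\Hom_\C(M,N)$ by
\[
((x,y)\varphi)(m)=x\varphi(m)+\varphi(\tr y\,m).
\]
The vectors which are locally finite for the subalgebra
$\{(x,-\tr x)\mid x\in\g\}$ form a submodule $\L(M,N)$. The same condition
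defines $\D(M,N)\subset(M\otimes N)^*$, so that $\D(M,N)=\L(N,M^*)$.

If $M$ is a weight module, every element of $\L(M,N)$ takes its values in the
sum of the weight spaces of $N$. A superscript ``flip'' will mean that the two
copies of $\g$ are interchanged. For $M,N\in\O$ we then have
\begin{equation}\label{flip}
\D(M,N)=\L(N,DM),\qquad \D(M,N)^\flip=\D(N,M).
\end{equation}

We use the following part of the Bernstein-Gelfand-Joseph-Enright theorem
(\cite[Theorem 5.9]{BG}, \cite[Kapitel 6]{Ja}). \emph{If $\mu$ is dominant and
regular, then $\L(M(\mu),-)$ is fully faithful on the modules in $\O$ whose
weights lie in $\mu+P$.} When $w\cdot\nu\in\mu+P$, we define $I_w(\nu)$ to be
the module in this subcategory with
\[
\L(M(\mu),I_w(\nu))\cong\D(M(\nu),M(w^{-1}\cdot\mu)).
\]

\subsection{Reciprocity}

We need the fundamental theorem on Hopf modules \cite[Theorem 4.1.1]{Sw}, in the
following form. Let $G$ act on itself by left or right translations. If $Y$ is a
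rational $G$-module with an equivariant $\C[G]$-module structure, then
$\C[G]\otimes Y^G\to Y$ is bijective. In particular $Y^G\to Y/\m Y$ is
bijective.

\begin{proposition}\label{reciprocity}
For every $\Diff$-module $\K$ and all $\g$-modules $M$, $N$ there is an
isomorphism of $\g\times\g$-modules
\[
\L(M,\K(N))\cong\L(N,\K'(M))^\flip .
\]
\end{proposition}
\begin{proof}
The algebra $\Diff$ acts on $\Hom_\C(M\otimes N,\K)$ through $\K$. Its action
commutes with the operators
\[
p_x\varphi=\varphi\circ(x\otimes1),\qquad q_x\varphi=\varphi\circ(1\otimes x).
\]
Let $Y$ be the locally finite part for the usual action
$(x,y)\mapsto(l_x-p_x)+(r_y-q_y)$ of $\g\times\g$. It is a rational
$G\times G$-module. Under commutators with this action, $\C[G]$, $p(\g)$ and
$q(\g)$ are locally finite modules. Hence they preserve $Y$, and so does
$\Diff$. The $\C[G]$-module structure on $Y$ is equivariant.

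By the definitions,
\[
Y^{1\times G}=\L(M,\K(N)),\qquad Y^{G\times1}=\L(N,\K'(M))^\flip ,
\]
where $(x,y)$ acts on the first space by $l_x+p_{\tr y}$ and on the second by
$q_{\tr x}+r_y$. The theorem on Hopf modules, applied to each factor of
$G\times G$, shows that both spaces map bijectively onto $Y/\m Y$.

It remains to compare the actions. We have $r=q$ on $Y^{1\times G}$ and $l=p$ on
$Y^{G\times 1}$. So (\ref{identity}) gives, modulo $\m Y$,
\[
l_x\varphi\equiv q_{\tr x}\varphi\quad(\varphi\in Y^{1\times G}),\qquad
r_y\varphi\equiv p_{\tr y}\varphi\quad(\varphi\in Y^{G\times1}).
\]
Thus both actions become the action on $Y/\m Y$ induced by the $\C[G]$-linear
operators $q_{\tr x}+p_{\tr y}$.
\end{proof}

\begin{theorem}\label{recognition}
Let $\K$ have type $w$ on $\Lambda$. Then for $\nu,\mu\in\Lambda$ with $\mu$
dominant,
\[
\L(M(\mu),\K[\nu])\cong\D(M(\nu),M(w^{-1}\cdot\mu)).
\]
Consequently $\K[\nu]\cong I_w(\nu)$ for every $\nu\in\Lambda$.
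\end{theorem}
\begin{proof}
Proposition \ref{reciprocity}, Lemma \ref{dominant} and (\ref{flip}) give in
turn
\begin{align*}
\L(M(\mu),\K[\nu])&\cong\L(M(\nu),\K'[\mu])^\flip\\
&\cong\L(M(\nu),DM(w^{-1}\cdot\mu))^\flip=\D(M(\nu),M(w^{-1}\cdot\mu)).
\end{align*}
For the last assertion take $\mu$ dominant and regular in $w\cdot\nu+P$.
\end{proof}

\section{Local cohomology}

Let $\pi:G\to X=G/B^-$ be the projection and let $C(w)=BwB^-/B^-$. For
$\nu\in P$, the line bundle $\L_\nu$ is the subsheaf of $\pi_*\O_G$ defined by
$\varphi(zb)=\nu(b)^{-1}\varphi(z)$, $b\in B^-$. Equivalently,
$r_y\varphi=\nu(y)\varphi$ for $y\in\b$. The operators $l_x$ act on $\L_\nu$ and
hence on its local cohomology. In the same way $\Diff$ acts on $\O_G$ and hence
on
\[
\K_w=\H^{\ell(w)}_{BwB^-}(G,\O_G).
\]

\begin{proposition}\label{local}
The module $\K_w$ has type $w$ on $P$, and
$\K_w[\nu]\cong\H^{\ell(w)}_{C(w)}(X,\L_\nu)$ for $\nu\in P$.
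\end{proposition}
\begin{proof}
Choose a representative $\dot w$ of $w$, and let $V$ be the unipotent radical of
$\dot wB\dot w^{-1}$. The open set $\Omega=V\dot wB^-/B^-$ is isomorphic to $V$.
Write $V$ as a product of root subgroups, with the positive roots first. This
gives coordinates $z_\beta$ on $\Omega$, of weight $-\beta$, for
$\beta\in wR^+$. The cell $C(w)$ is the subspace of $\Omega$ defined by
$z_{-\gamma}=0$, $\gamma\in R^+(w)$. By the \v Cech complex of these equations,
$E=\H^{\ell(w)}_{C(w)}(\Omega,\O_\Omega)$ has the basis
\[
\prod_{\gamma\in R^+\setminus R^+(w)}z_\gamma^{a_\gamma}
\prod_{\gamma\in R^+(w)}z_{-\gamma}^{-a_\gamma-1},\qquad a_\gamma\ge0 .
\]

The map $(v,b)\mapsto v\dot wb$ identifies $\Omega\times B^-$ with
$\pi^{-1}\Omega$. So $\K_w=E\otimes\C[B^-]$, with $r(\b)$ acting on the second
factor only. Its $\nu$-eigenspace is therefore
$\K_w(M(\nu))=E\otimes\nu^{-1}$. The inclusion $\L_\nu\subset\pi_*\O_G$, which
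commutes with $l(\g)$, maps $\H^{\ell(w)}_{C(w)}(X,\L_\nu)$ isomorphically onto
this subspace.

The function $v\dot wb\mapsto\nu(b)^{-1}$ has weight $w\nu$. Multiplied by it,
the basis vector above has weight $w\cdot\nu-\sum_{\gamma>0} a_\gamma\gamma$.
Hence $\ch\K_w[\nu]=\ch M(w\cdot\nu)$; this is Kempf's character formula
\cite{Ke}. Finally, transposition takes $BwB^-$ to $Bw^{-1}B^-$ and interchanges
$l$ and $r$. So $\K_w'[\nu]\cong\K_{w^{-1}}[\nu]$, which has the required
character.
\end{proof}

\section{Twisting functors}

\subsection{Definition and characters}

If $\operatorname{ad}a$ is locally nilpotent on an algebra, then the powers of
$a$ form an Ore set, and a module $M$ has the localization
$M_{(a)}=\C[a,a^{-1}]\otimes_{\C[a]}M$.

Let $s$ be the reflection in a simple root $\alpha$, and put $e=e_\alpha$,
$f=f_\alpha$. We represent $s$ by the element
$\dot s=\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$ of the
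corresponding $SL_2$. Then $\tr{\dot s}=\dot s$, and
$\phi_s=\operatorname{Ad}\dot s$ interchanges $e$ and $f$. (Another
representative would give isomorphic twists of weight modules.) Let $\B_s$ be
the $U$-bimodule $U_{(f)}/U$ with its left action twisted by $\phi_s$. Thus
$T_sM=\B_s\otimes_UM$ is the cokernel of $M\to M_{(f)}$, twisted by $\phi_s$.

For a reduced expression $w=s_1\cdots s_k$ put
\[
\B_w=\B_{s_1}\otimes_U\cdots\otimes_U\B_{s_k},\qquad
T_w=\B_w\otimes_U-=T_{s_1}\cdots T_{s_k}.
\]
This is Arkhipov's twisting functor. Indeed, the semiregular bimodule gets its
bimodule structure from such a factorization into localizations; see
\cite[\S2.1]{Ar} and \cite[\S2]{AS}. We do not assume that $\B_w$ is independent
of the expression. For $w^{-1}$ we use the reversed one.

\begin{lemma}\label{character}
Let $\nu\in\h^*$ and $\c_w=\n^-\cap w\n^-$. Then $T_wM(\nu)$ is a weight module,
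and it is free over $U(\c_w)$ on an $\h$-stable subspace $Z_w$ with
\[
\ch Z_w=e^{w\cdot\nu}\prod_{\beta\in R^+(w)}(1-e^{-\beta})^{-1}.
\]
In particular $\ch T_wM(\nu)=\ch M(w\cdot\nu)$.
\end{lemma}
\begin{proof}
This is clear for $w=1$. Assume it for $M=T_wM(\nu)$, and let $sw>w$. Then
$R^+(sw)=\{\alpha\}\cup sR^+(w)$, so $\c_w=\c\oplus\C f$ with
$\c=\phi_s(\c_{sw})$. From $M=U(\c)\otimes\C[f]\otimes Z_w$ we get
\[
M_{(f)}/M=U(\c)\otimes f^{-1}\C[f^{-1}]\otimes Z_w .
\]
Take $Z_{sw}=f^{-1}\C[f^{-1}]\otimes Z_w$. After the twist by $\phi_s$ its
character is $e^{-\alpha}(1-e^{-\alpha})^{-1}\,s(\ch Z_w)$. This is the asserted
formula, since $s(w\cdot\nu)-\alpha=sw\cdot\nu$.
\end{proof}

\subsection{The action of differential operators}

\begin{proposition}\label{twist}
There is a $\Diff$-module $\K$ with $\K(N)\cong(T_wN)^*$ and
$\K'(N)\cong(T_{w^{-1}}N)^*$, naturally in $N$. It has type $w$ on $\h^*$, and
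$\K[\nu]\cong DT_wM(\nu)$.
\end{proposition}
\begin{proof}
Regard a right $\Diff$-module $\B$ as a $U$-bimodule by $xb=b\,l_{\tr x}$ and
$by=b\,r_y$. By (\ref{identity}), the module $\Diff/\m\,\Diff$ gives the bimodule
$U$. If a bimodule $\B$ arises in this way, then so does $T_s\B$. Indeed, $f$
acts on the left through $l_e$, and $\operatorname{ad}l_e$ is locally nilpotent
on $\Diff$. So $\B\to\B_{(f)}$ is a map of right $\Diff$-modules. The twist by
$\phi_s$ comes from the automorphism of $\Diff$ induced by left translation by
$\dot s^{-1}$, which fixes every $r_y$.

It follows that $\B_w=T_wU$ is a right $\Diff$-module. Let $\K$ be its linear
dual, so that $(l_x\psi)(b)=\psi(\tr x\,b)$ and $(r_y\psi)(b)=\psi(by)$. By the
adjunction of tensor product and Hom,
\[
\K(N)=(\B_w\otimes_UN)^*,\qquad \K'(N)=(\B_w^t\otimes_UN)^* ,
\]
where $\B^t$ denotes $\B$ with the bimodule structure
$x*b*y=\tr y\,b\,\tr x$.

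Now $\theta(u)=\phi_s(\tr u)$ is an anti-involution of $U$ fixing $f$, so it
extends to $U_{(f)}$. The identity
\[
\theta\bigl(\phi_s(\tr y)\,b\,\tr x\bigr)=\phi_s(x)\,\theta(b)\,y
\]
shows that it induces an isomorphism $\B_s^t\cong\B_s$. Transposing bimodules
reverses tensor products, so $\B_w^t\cong\B_{w^{-1}}$. The last sentence of the
proposition follows from Lemma \ref{character}.
\end{proof}

\subsection{Comparison of the three constructions}

\begin{theorem}[Andersen--Lauritzen]\label{main}
Let $w\in W$ and $\nu\in\h^*$. Then $I_w(\nu)\cong DT_wM(\nu)$. If $\nu$ is
integral, then
\[
I_w(\nu)\cong\H^{\ell(w)}_{C(w)}(X,\L_\nu)\cong DT_wM(\nu).
\]
\end{theorem}
\begin{proof}
Apply Theorem \ref{recognition} to the modules of Propositions \ref{twist} and
\ref{local}.
\end{proof}

\begin{remark}
Put $M^w(\lambda)=T_wM(w^{-1}\cdot\lambda)$. The module called $M(x,y)$ in
\cite{AL}, for an antidominant and possibly singular weight $\lambda$, is
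$I_x(y\cdot\lambda)$. In that notation the theorem reads
\[
M(x,y)\cong DM^x(xy\cdot\lambda)\cong\H^{\ell(x)}_{C(x)}(X,\L_{y\cdot\lambda}),
\]
the last term being present for integral $\lambda$. The theorem also shows that
$T_wM(\nu)$ does not depend on the reduced expression.
\end{remark}

\section{Duality, filtrations and sum formulae}

This section plays no part in the proof of Theorem \ref{main}.

\subsection{Duality}

The next result lets us write the theorem without a dual, as
$I_w(\nu)\cong M^{ww_0}(w\cdot\nu)$. Here $w_0$ is the longest element of $W$.

\begin{proposition}
For all $w$ and $\nu$ we have $T_wM(\nu)\cong DT_{ww_0}M(w_0\cdot\nu)$.
Equivalently, $DM^w(\lambda)\cong M^{ww_0}(\lambda)$ for all $w$ and $\lambda$.
\end{proposition}
\begin{proof}
When $sw>w$ we have $f\in w\n^-$. By induction, the restriction of $T_wM$ to
$w\n^-$ therefore depends only on the restriction of $M$ to $\n^-$. So the
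$\n^+$-module $T_{w_0}M(\nu)$ is independent of $\nu$. For generic $\nu$ the
$\g$-module $T_{w_0}M(\nu)$ is simple, by its character, and has a single line of
$\n^+$-invariants. The same then holds for the invariants for every $\nu$, and
Lemma \ref{criterion} settles the case $w=w_0$.

We continue by descending induction. Let $sw>w$, $M=T_wM(\nu)$ and
$N=T_{sww_0}M(w_0\cdot\nu)$, and suppose that $T_sM$ embeds in $N^*$. Since
$\B_s^t\cong\B_s$, there is a natural isomorphism
\[
\Hom_\g(T_sM,N^*)\cong\Hom_\g(M,(T_sN)^*).
\]
Let $Q$ be the kernel of the resulting map $M\to(T_sN)^*$. By naturality
$T_sQ\to T_sM$ is zero. As $f$ is injective on $M$ by Lemma \ref{character},
this means that $Q_{(f)}\subset M$ inside $M_{(f)}$. But $f^{-1}$ raises weights,
so $Q=0$. Thus $M$ embeds in $DT_sN=DT_{ww_0}M(w_0\cdot\nu)$, and the characters
agree.
\end{proof}

\subsection{The sum formula}

Here the method is that of \cite[\S7]{AL}, with the rank one calculation done
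directly in the localization. Fix $\lambda\in\h^*$ and put
\[
R^+(\lambda)=\{\beta\in R^+\mid\langle\lambda+\rho,\beta^\vee\rangle\in\Z_{>0}\}.
\]
Extend scalars to $A=\C[\eps]_{(\eps)}$ and put
$M_A^w=T_wM_A(w^{-1}\cdot(\lambda+\eps\rho))$. The proof of Lemma
\ref{character} applies over $A$. So the weight spaces of $M^w_A$ are free, with
ranks given by $\ch M(\lambda)$, and $M_A^w/\eps M_A^w=M^w(\lambda)$.

\begin{lemma}\label{step}
Let $ws>w$ and $\beta=w\alpha$. There is an injection $M_A^w\to M_A^{ws}$ which
is bijective if $\beta\notin R^+(\lambda)$. If $\beta\in R^+(\lambda)$, its
cokernel is killed by $\eps$ and has character $\ch M(s_\beta\cdot\lambda)$.
\end{lemma}
\begin{proof}
Put $\nu=w^{-1}\cdot(\lambda+\eps\rho)$ and
$n=\langle\lambda+\rho+\eps\rho,\beta^\vee\rangle$. Let $v$ and $m$ generate
$M_A(\nu)$ and $M_A(s\cdot\nu)$. The modules $M_A(\nu)$ and $T_sM_A(s\cdot\nu)$
are free over $U(\c_s)\otimes A$ on the vectors $f^kv$ and $f^{-k-1}m$
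respectively, $k\ge0$. The top vector $f^{-1}m$ has weight $\nu$, so
$v\mapsto f^{-1}m$ defines a homomorphism. Since $ef^{-k}m=k(n-k)f^{-k-1}m$, it
sends
\[
f^kv\longmapsto e^kf^{-1}m=k!\,(n-1)\cdots(n-k)\,f^{-k-1}m .
\]
If $\beta\notin R^+(\lambda)$, all these coefficients are units. Otherwise let
$n_0$ and $\nu_0$ be the values of $n$ and $\nu$ at $\eps=0$. The coefficient is
a unit for $k<n_0$ and a unit times $\eps$ for $k\ge n_0$. The cokernel is then
generated by $f^{-n_0-1}m$ and has the character of $M(s\cdot\nu_0)$, so it is
$M(s\cdot\nu_0)$.

Now apply the right exact functor $T_w$ and use Lemma \ref{character}. The
resulting map is injective, because on each weight space it is a map of free
modules of equal rank with torsion cokernel.
\end{proof}

Composing these maps along reduced expressions gives $\varphi_w:M_A^1\to M_A^w$
and $\varphi_{ww_0}:M_A^1\to M_A^{ww_0}$. The roots $\beta$ which occur form
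$R^+(w)$ and $R^+\setminus R^+(w)$ respectively. With
$d=|R^+(\lambda)\cap R^+(w)|$, Lemma \ref{step} shows that
\[
\Phi=\eps^d\varphi_{ww_0}\varphi_w^{-1}
\]
maps $M_A^w$ into $M_A^{ww_0}$. Up to a unit this is the map of \cite[7.3]{AL}.
Let $M^w(\lambda)^j$ be the image of $\Phi^{-1}(\eps^jM_A^{ww_0})$ in
$M^w(\lambda)$.

\begin{theorem}[Andersen--Lauritzen]
The quotient $M^w(\lambda)/M^w(\lambda)^1$ is isomorphic to the image of the map
$M^w(\lambda)\to M^{ww_0}(\lambda)$ induced by $\Phi$, and
\begin{align*}
\sum_{j\ge1}\ch M^w(\lambda)^j={}&
\sum_{\beta\in R^+(\lambda)\cap R^+(w)}
\bigl(\ch M(\lambda)-\ch M(s_\beta\cdot\lambda)\bigr)\\
&+\sum_{\beta\in R^+(\lambda)\setminus R^+(w)}\ch M(s_\beta\cdot\lambda).
\end{align*}
\end{theorem}
\begin{proof}
The first claim is immediate from the definition. By the theory of elementary
divisors, the left side of the formula records the $\eps$-adic valuation of
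$\det\Phi$ on each weight space. The factor $\eps^d$ contributes
$d\ch M(\lambda)$, and the contributions of $\varphi_{ww_0}$ and
$\varphi_w^{-1}$ are given by Lemma \ref{step}.
\end{proof}

\begin{thebibliography}{BFO}

\bibitem[Ab]{Ab} N.~Abe, \emph{On the existence of homomorphisms between
principal series of complex semisimple Lie groups}, arXiv:0712.2122.

\bibitem[AL]{AL} H.~H.~Andersen and N.~Lauritzen, \emph{Twisted Verma modules},
in: Studies in memory of Issai Schur, Progr. Math. 210, Birkh\"auser, 2003,
1--26; arXiv:math/0105012.

\bibitem[AS]{AS} H.~H.~Andersen and C.~Stroppel, \emph{Twisting functors on
$\O$}, Represent. Theory 7 (2003), 681--699.

\bibitem[Ar]{Ar} S.~Arkhipov, \emph{Algebraic construction of contragradient
quasi-Verma modules in positive characteristic}, Adv. Stud. Pure Math. 40
(2004), 27--68; arXiv:math/0105042.

\bibitem[BG]{BG} J.~N.~Bernstein and S.~I.~Gelfand, \emph{Tensor products of
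finite and infinite dimensional representations of semisimple Lie algebras},
Compositio Math. 41 (1980), 245--285.

\bibitem[BFO]{BFO} R.~Bezrukavnikov, M.~Finkelberg and V.~Ostrik,
\emph{Character $D$-modules via Drinfeld center of Harish-Chandra bimodules},
arXiv:0902.1493.

\bibitem[FF]{FF} B.~Feigin and E.~Frenkel, \emph{Affine Kac-Moody algebras and
semi-infinite flag manifolds}, Comm. Math. Phys. 128 (1990), 161--189.

\bibitem[FG]{FG} E.~Frenkel and D.~Gaitsgory, \emph{Local geometric Langlands
correspondence and affine Kac-Moody algebras}, arXiv:math/0508382.

\bibitem[Ir]{Ir} R.~S.~Irving, \emph{Shuffled Verma modules and principal series
modules over complex semisimple Lie algebras}, J. London Math. Soc. (2) 48
(1993), 263--277.

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Einh\"ullende Algebren halbeinfacher
Lie-Algebren}, Springer, 1983.

\bibitem[Jo]{Jo} A.~Joseph, \emph{The Enright functor on the
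Bernstein-Gelfand-Gelfand category $\O$}, Invent. Math. 67 (1982), 423--445.

\bibitem[Kac]{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[Ke]{Ke} G.~Kempf, \emph{The Grothendieck-Cousin complex of an induced
representation}, Adv. Math. 29 (1978), 310--396.

\bibitem[KM]{KM} O.~Khomenko and V.~Mazorchuk, \emph{On Arkhipov's and Enright's
functors}, Math. Z. 249 (2005), 357--386.

\bibitem[Sw]{Sw} M.~E.~Sweedler, \emph{Hopf algebras}, Benjamin, 1969.

\end{thebibliography}
\end{document}
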